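\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Connectivity is $\ell$-reconstructible for graphs\\
with at least $10^6\ell$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\baselineskip 16pt

\begin{abstract}
Deleting $\ell$ vertices from an $n$-vertex graph in all possible ways produces
its {\it $(n-\ell)$-deck}. A parameter is {\it $\ell$-reconstructible} if this
multiset of unlabeled graphs determines it. We prove that connectivity is
$\ell$-reconstructible when $n\ge10^6\ell$, and so is edge-connectivity when
also $n$ exceeds an absolute constant. Both statements fail when $n=2\ell$, so
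the linear order of the threshold is best possible.
\end{abstract}

\section{Introduction}

The {\it $k$-deck} of a graph lists its $k$-vertex induced subgraphs, up to
isomorphism and with multiplicity; its members are {\it cards}. An $n$-vertex
graph, or a parameter of such graphs, is {\it $\ell$-reconstructible} if the
$(n-\ell)$-deck determines it. A family is {\it $\ell$-recognizable} if that
deck determines membership in it. Each $(k-1)$-vertex induced subgraph lies in
exactly $n-k+1$ cards of the $k$-deck, so a deck determines all decks of smaller
cards. The subject is guided by a conjecture that Manvel~\cite{Man} named after
Kelly~\cite{Kel}.

\begin{conjecture}[\rm\cite{Kel,Man}]
For each $\ell$, all sufficiently large graphs are $\ell$-reconstructible.
\end{conjecture}

N\'ydl~\cite{Nyd} showed that no threshold on $n$ linear in $\ell$ can suffice
in this conjecture. It is therefore natural to ask which basic parameters do
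have linear thresholds. Here we answer this for the connectivity $\kappa(G)$
and the edge-connectivity $\kappa'(G)$. Throughout, $\ell\ge1$.

\begin{theorem}\label{vertex}
If $n\ge10^6\ell$, then $n$-vertex graphs with the same $(n-\ell)$-deck have the
same connectivity.
\end{theorem}

\begin{theorem}\label{edge}
There is an absolute constant $n_0$ such that if $n\ge\max\{10^6\ell,n_0\}$,
then $n$-vertex graphs with the same $(n-\ell)$-deck have the same
edge-connectivity.
\end{theorem}

In particular, one threshold serves for all levels of connectivity.

\begin{corollary}
There is a constant $C$ such that, for all $k$ and all $n\ge C\ell$, the
$k$-connected and the $k$-edge-connected $n$-vertex graphs form
$\ell$-recognizable families.
\end{corollary}

The earlier work concerns $k=1$. Connectedness is $2$-reconstructible for
$n\ge6$ (Manvel~\cite{Man}) and $3$-reconstructible for $n\ge7$ (Kostochka,
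Nahvi, West, and Zirlin~\cite{KNWZ3}). Spinoza and West~\cite{SW} obtained the
first threshold for general $\ell$, and Groenland, Johnston, Scott, and
Tan~\cite{GJST} lowered it to $n\ge10\ell$; see~\cite{KW} for a survey. For
$\ell=1$, connectivity is easy to read from the deck. We recall the question
for larger $\ell$ from lists of problems in West's lectures, though we have no
printed source for it. We know of no earlier threshold for any $\ell\ge2$, even
for recognizing $2$-connected graphs.

Higher connectivity brings a new difficulty. A disconnected graph with a
connected card has a component with at most $\ell$ vertices, and the proof
in~\cite{GJST} finds that small component. A cut-vertex, on the other hand, can
leave two components with about $n/2$ vertices each, however small $\ell$ is.

A linear threshold is necessary. Spinoza and West~\cite{SW} proved for $j\ge2$
that the path $P_{2j}$ and the disjoint union $C_{j+1}+P_{j-1}$ have the same
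$j$-deck. Joining each to $K_{k-1}$ preserves this and gives graphs with
connectivities $k$ and $k-1$. With $\ell=j+k-1$, they have $2\ell-k+1$ vertices
and the same $(n-\ell)$-deck.

Our proof shares the idea of counting maximal subgraphs with the method by which Kostochka, Nahvi, West, and
Zirlin~\cite{KNWZ} recognize acyclic graphs. Building on Greenwell and
Hemminger~\cite{GH}, they call a family {\it absorbing} when each of its members
in the graph lies in a unique maximal member. They use the deck to count the
maximal members and show that two supposed reconstructions give different
counts. This requires the maximal members too large for a card to be known. The
connected subgraphs that contain a root and avoid a
prospective cut also form an absorbing family. Its large members are not known, so we count with weights that
make them negligible.

To compare the weighted counts, we use a polynomial with a root of high
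multiplicity at $1$, in the spirit of~\cite{BEK} and~\cite{GJST}. We bound it by
uncovering a component step by step, as is customary in percolation theory
(see~\cite{Kes}), but with a {\it negative} probability of deletion. The main
new point is the choice of two weightings that together handle balanced cuts.

We have not optimized the constant, and the exact threshold remains open.

\begin{problem}
Is connectivity $\ell$-reconstructible when $n\ge(2+o(1))\ell$?
\end{problem}

\section{General Tools}

We first describe the sums that we will compare in two graphs with the same
deck.

\begin{definition}
A {\it $q$-anchor} in a graph $G$ is a triple $\alpha=(S,T,r)$, where $S$ and
$T$ are disjoint vertex sets with $|S|+|T|=q$, and $r\in S$. Vertices outside
$S\cup T$ are {\it free}. A {\it test} is a real function $f(G,\alpha)$ that is
invariant under isomorphisms of anchored graphs. With $q$ fixed, let
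$f(G)=\sum_\alpha f(G,\alpha)$, summed over all $q$-anchors. When $G$ has $n$
vertices, let
$$
P_{G,\alpha}(z)=\sum_Y z^{|Y|}(1-z)^{n-q-|Y|}f(G-Y,\alpha),
$$
where $Y$ ranges over all sets of free vertices. We write $N$ for the number of
$q$-anchors in an $n$-vertex graph; note that $N\le q2^q\binom nq$.
\end{definition}

For $0\le z\le1$, the value $P_{G,\alpha}(z)$ is the expected result of the test
when free vertices are deleted independently with probability $z$. The next
lemma shows that it is useful to bound this polynomial for negative $z$.

\begin{lemma}\label{compare}
Let $G$ and $H$ be $n$-vertex graphs with the same $(n-\ell)$-deck. Let $f$ be
a test, and suppose that $q+\ell\le n$ and $0<a<b$. If
$|P_{G,\alpha}(z)|\le M$ and $|P_{H,\beta}(z)|\le M$ for all $q$-anchors
$\alpha,\beta$ and all $z\in[-b,-a]$, then
$$
|f(G)-f(H)|\le 2MN\left(\frac{4b}{b-a}\right)^{\ell}(1+a)^{-(n-q-\ell)}.
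$$
\end{lemma}
\begin{proof}
The anchors of $G$ avoiding a set $Y$ are precisely the anchors of $G-Y$. Hence
$$
\sum_\alpha P_{G,\alpha}(z)=\sum_{j=0}^{n-q}s_j(G)z^j(1-z)^{n-q-j},
\qquad\text{where }s_j(G)=\sum_{|Y|=j}f(G-Y).
$$
The $(n-j)$-deck determines $s_j(G)$, so $s_j(G)=s_j(H)$ for $j\ge\ell$.
Therefore
$$
\sum_\alpha P_{G,\alpha}(z)-\sum_\beta P_{H,\beta}(z)=(1-z)^{n-q-\ell+1}R(z)
$$
for a real polynomial $R$ of degree less than $\ell$. We have
$R(0)=f(G)-f(H)$, and on $[-b,-a]$ we have $|R(z)|\le2MN(1+a)^{-(n-q-\ell)}$.

Now use Chebyshev's extremal inequality (see~\cite{Riv}): a real polynomial of
degree at most $d$ that is bounded in absolute value by $1$ on $[-1,1]$ has
absolute value at most $T_d(x)\le(2x)^d$ at each $x\ge1$. The increasing affine
map from $[-b,-a]$ onto $[-1,1]$ sends $0$ to $(b+a)/(b-a)$, which is less than
$2b/(b-a)$. The claim follows.
\end{proof}

Our main tests weigh a component according to the shape of a breadth-first
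search tree.

\begin{definition}\label{weight}
A {\it weighting} is a sequence $w_0,w_1,\ldots$ of nonnegative numbers. Let $J$
be a graph with a linear order on its vertices. For a list $Q$ of distinct
vertices and a vertex set $U$ disjoint from $Q$, define $\phi(Q,U)$ by
$$
\phi(\varnothing,U)=1,\qquad
\phi(vQ',U)=w_{|C|}\,\phi(Q'C,U-C),\quad\text{where }C=N_J(v)\cap U.
$$
Here juxtaposition denotes concatenation, and $C$ is listed in increasing order.
We call the vertices of $C$ the {\it children} of $v$.

Starting from $Q=(r)$ and $U=V(J)-r$, this recursion performs a breadth-first
search of the component containing $r$. Its value is the product of $w_{c(v)}$
over that component, where $c(v)$ is the number of children of $v$. Let $W(J,r)$
be the average of this product over all linear orders on $V(J)$.
\end{definition}

Note that $W(J,r)$ depends only on the isomorphism class of the rooted
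component. We need to delete different vertices at different rates, since
anchored vertices are never deleted. Given real numbers $z_v$ and sets
$Y\subseteq U$, put
$$
\mu_U(Y)=\prod_{v\in Y}z_v\prod_{v\in U-Y}(1-z_v).
$$
For fixed $U$, these numbers sum to $1$.

\begin{definition}
A weighting is {\it $b$-tame} if
\begin{equation}\label{tame}
\Bigl|\sum_{Y\subseteq V(J)-r}\mu_{V(J)-r}(Y)\,W(J-Y,r)\Bigr|\le1
\end{equation}
for every graph $J$, every root $r$, and every choice of numbers
$z_v\in[-b,0]$.
\end{definition}

This sum can also be read in terms of an absorbing family. In $J-Y$, the connected sets containing $r$
all lie in one maximal such set $K$. Grouping the terms by $K$ turns the sum
in~\eqref{tame} into
$$
\sum_K W(J[K],r)\prod_{v\in K-r}(1-z_v)\prod_{v\in N_J(K)-K}z_v .
$$
At $z=0$ only the component of $J$ containing $r$ contributes. Tameness limits
the combined effect of all the other connected sets.

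A uniformly random order on $V(J)$ restricts to a uniformly random order on
$V(J)-Y$. Thus, to prove tameness, it suffices to fix an order on $V(J)$ and
prove~\eqref{tame} with $\phi(r,V(J)-r-Y)$ in place of $W(J-Y,r)$.

\section{The Proof for Small Cuts}

We use two weightings. The first favors search trees with little branching.

\begin{lemma}\label{thin}
The weighting given by $w_j=\frac34\cdot3^{-|j-1|}$ is $\frac14$-tame.
\end{lemma}
\begin{proof}
Fix $J$, an order, and numbers $z_v\in[-\frac14,0]$. Let
$$
A(Q,U)=\sum_{Y\subseteq U}\mu_U(Y)\,\phi(Q,U-Y).
$$
It suffices to prove $|A(Q,U)|\le1$, which we do by induction on $|Q|+|U|$. If
$Q$ is empty, then $A(Q,U)=1$. Otherwise let $Q=vQ'$, let $D=N_J(v)\cap U$, and
let $d=|D|$. Grouping the terms by the set $C=D-Y$ of children of $v$ gives
$$
A(Q,U)=\sum_{C\subseteq D}\mu_D(D-C)\,w_{|C|}\,A(Q'C,U-D).
$$
We have $w_0=\frac14$ and $w_j=\frac94\cdot3^{-j}$ for $j\ge1$. By the induction
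hypothesis,
$$
|A(Q,U)|\le\sum_{j=0}^d\binom dj\Bigl(\frac54\Bigr)^j\Bigl(\frac14\Bigr)^{d-j}w_j
=\frac94\Bigl(\frac23\Bigr)^d-2\Bigl(\frac14\Bigr)^d.
$$
This equals $\frac14$ when $d=0$ and $1$ when $d=1$, and it is less than $1$
when $d\ge2$.
\end{proof}

The second weighting favors search trees with many leaves. Taking absolute
values of all terms would now lose too much. Instead we use cancellation:
deleting a vertex that has nothing left to discover does not affect the rest of
the search.

\begin{lemma}\label{leafy}
For $0<b\le\frac12$, the weighting given by $w_0=1-b$ and $w_j=1-2b$ for
$j\ge1$ is $b$-tame.
\end{lemma}
\begin{proof}
Fix $J$, a root $r$, an order, and numbers $z_v\in[-b,0]$. This time we allow
vertices in the list to be deleted. For $Q$ and $U$ avoiding $r$, let
$$
B(Q,U)=\sum_{Y\subseteq Q\cup U}\mu_{Q\cup U}(Y)\,\phi(Q-Y,U-Y).
$$
For $v\notin Q\cup U$, let $B_v(Q,U)$ be the same sum with $v$ placed at the
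front of the list $Q-Y$. We want $|B_r(\varnothing,V(J)-r)|\le1$.

Let $D=N_J(v)\cap U$ and $z_D=\prod_{y\in D}z_y$. The factor contributed by $v$
is $w_{|D-Y|}$. It equals $1-2b$, plus an extra $b$ when $D\subseteq Y$. Hence
\begin{equation}\label{Bv}
B_v(Q,U)=(1-2b)B(QD,U-D)+b\,z_D\,B(Q,U-D).
\end{equation}
For $v\ne r$, splitting the sum according to whether $v\in Y$ gives
\begin{equation}\label{B}
B(vQ,U)=z_vB(Q,U)+(1-z_v)B_v(Q,U).
\end{equation}

We prove $|B|\le1$ by induction on the total size of its two arguments. The
value is $1$ when the list is empty, so consider $B(vQ,U)$. If $D=\varnothing$,
then~\eqref{Bv} and~\eqref{B} yield $B(vQ,U)=(1-b+bz_v)B(Q,U)$, and
$0\le1-b+bz_v\le1$. If $D\ne\varnothing$, then $|z_D|\le b$, and so
$$
|B(vQ,U)|\le b+(1+b)(1-2b+b^2)=b+(1-b^2)(1-b)\le1.
$$
Finally, applying~\eqref{Bv} with $v=r$ yields
$|B_r(\varnothing,V(J)-r)|\le1-b$.
\end{proof}

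We treat vertex cuts and small edge cuts together.

\begin{definition}
Each of the following rules {\it selects} some anchors $\alpha=(S,T,r)$ of $G$
and defines a graph $G^\alpha$ for them.

The {\it vertex rule} selects the anchors with $S=\{r\}$ and sets
$G^\alpha=G-T$.

For fixed $\lambda$, the {\it edge rule} selects the anchors with at most
$\lambda$ edges joining $S$ and $T$, and it obtains $G^\alpha$ by deleting those
edges.
\end{definition}

Under either rule, deleting a set $Y$ of free vertices does not affect whether
$\alpha$ is selected, and $(G-Y)^\alpha=G^\alpha-Y$.

\begin{lemma}\label{main}
Let $G$ and $H$ be $n$-vertex graphs with the same $(n-\ell)$-deck, where
$n\ge10^6\ell$. Fix one of the two rules and an integer $q$ with
$1\le q\le2\ell$. Suppose that $G$ has a selected $q$-anchor $\alpha=(S,T,r)$
such that the component of $G^\alpha$ containing $r$ has at most $n/2$ vertices.
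Then $H^\beta$ is disconnected for some selected $q$-anchor $\beta$ of $H$.
\end{lemma}
\begin{proof}
Suppose that every such $H^\beta$ is connected. Let $m$ be the number of
vertices in the given component of $G^\alpha$. For an order on $V(G^\alpha)$,
let $p$ be the number of childless vertices in the search from $r$. We choose a
weighting and numbers $a$, $b$, $g$ according to the usual size of $p$.

\smallskip
{\bf Case 1:} {\it $p\le0.03n$ for at least half of the orders.}
Use the weighting of Lemma~\ref{thin}, with $b=0.25$ and $a=0.24$. In a rooted
tree, $\sum(c(v)-1)=-1$, so $\sum|c(v)-1|=2p-1$. For these orders the product in
Definition~\ref{weight} is thus
$$
(3/4)^m3^{1-2p}\ge g,\qquad\text{where }g=(3/4)^{n/2}9^{-0.03n}.
$$
Here $\frac1n\ln\bigl(g(1+a)^n\bigr)>0.2151-0.1439-0.0660>10^{-4}$.

\smallskip
{\bf Case 2:} {\it $p>0.03n$ for at least half of the orders.}
Use the weighting of Lemma~\ref{leafy}, with $b=0.01$ and $a=0.00995$. For these
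orders the product is
$$
0.98^{m-p}\,0.99^p\ge g,\qquad\text{where }g=0.98^{0.47n}\,0.99^{0.03n}.
$$
Here $\frac1n\ln\bigl(g(1+a)^n\bigr)>0.009900-0.009496-0.000302>10^{-4}$.

\smallskip
In both cases the weighting is $b$-tame, $W(G^\alpha,r)\ge g/2$, and
\begin{equation}\label{lower}
g(1+a)^n>\exp(10^{-4}n).
\end{equation}
In both cases we also have $4b/(b-a)\le800$, $(1+a)^3<2$, and $w_j\le1/(1+a)$
for all $j$.

Define a test $f$ as follows. At a selected anchor $\gamma$ of a graph $J$, its
value is the weight $W$ of $J^\gamma$ at the root of $\gamma$. At other anchors
its value is $0$. All values are nonnegative, so $f(G)\ge g/2$. Each $H^\beta$
is connected and has at least $n-2\ell$ vertices, so
$f(H)\le N(1+a)^{-(n-2\ell)}$.

For a selected anchor $\gamma$, the polynomial $P_{J,\gamma}(z)$ is the sum
in~\eqref{tame} for $J^\gamma$, with $z_v=z$ at free vertices and $z_v=0$ at
anchored vertices. Hence Lemma~\ref{compare} applies with $M=1$, giving
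$$
g/2\le f(H)+2N\cdot800^\ell(1+a)^{-(n-3\ell)}
\le3N\cdot800^\ell(1+a)^{-(n-3\ell)}.
$$
Since $N\le4^{2\ell}\binom n{2\ell}\le(2en/\ell)^{2\ell}$, we obtain
$$
g(1+a)^n\le6N\cdot1600^\ell\le(200en/\ell)^{2\ell}.
$$
The function $2x\ln(200e/x)$ increases on $(0,1]$ and is less than
$5\cdot10^{-5}$ at $x=10^{-6}$. The right side is therefore less than
$\exp(5\cdot10^{-5}n)$, contradicting~\eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertex}]
Suppose that $G$ and $H$ have the same $(n-\ell)$-deck and that
$s=\kappa(G)<\kappa(H)$. Since $s\le n-2$, some $s$-set $X$ makes $G-X$
disconnected. If $s\ge\ell$, then $G$ and $H$ have the same $(n-s)$-deck, so $H$
also has a disconnected induced subgraph with $n-s$ vertices. This contradicts
$\kappa(H)>s$.

Hence $s<\ell$. Choose $r$ in a smallest component of $G-X$, and apply
Lemma~\ref{main} with the vertex rule to the $(s+1)$-anchor $(\{r\},X,r)$. It
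provides $s$ vertices whose deletion disconnects $H$, again a contradiction.
\end{proof}

The edge rule settles edge-connectivity when it is small.

\begin{lemma}\label{smalledge}
If $G$ and $H$ are $n$-vertex graphs with the same $(n-\ell)$-deck, where
$n\ge10^6\ell$ and $\kappa'(G)\le\ell$, then $\kappa'(H)\le\kappa'(G)$.
\end{lemma}
\begin{proof}
Let $\lambda=\kappa'(G)$, and let $[A,B]$ be a minimum edge cut of $G$ with
$|A|\le n/2$. If $\lambda>0$, then let $S\subseteq A$ and $T\subseteq B$ be the
sets of endpoints of its edges. If $\lambda=0$, then let $S$ consist of one
vertex of $A$, and let $T=\varnothing$. Choose $r\in S$. The edge rule selects
$\alpha=(S,T,r)$, we have $|S|+|T|\le2\ell$, and the component of $G^\alpha$
containing $r$ lies in $A$. By Lemma~\ref{main}, deleting at most $\lambda$
edges disconnects $H$.
\end{proof}

The proof of Theorem~\ref{vertex} makes no use of the symmetry of adjacency. It
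therefore extends to digraphs, although these need not be
$1$-reconstructible~\cite{Sto}. The {\it connectivity} of a digraph is the least
number of vertices whose deletion leaves a single vertex or a digraph that is
not strongly connected.

\begin{corollary}
If $n\ge10^6\ell$, then the connectivity of $n$-vertex digraphs is
$\ell$-reconstructible.
\end{corollary}
\begin{proof}
Use out-neighbors as children in Definition~\ref{weight}, so the search covers
the vertices reachable from the root. Lemmas~\ref{compare},~\ref{thin},
and~\ref{leafy} are unchanged. For the vertex rule, Lemma~\ref{main} now assumes
that at most $n/2$ vertices of $G^\alpha$ are reachable from $r$, and it
concludes that some $H^\beta$ is not strongly connected.

If $G-X$ is not strongly connected, then among its strong components are a
source and a different sink, and one of them has at most $n/2$ vertices. By
reversing all edges in both digraphs if necessary, we may assume that it is the
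sink. Choose $r$ there and argue as for Theorem~\ref{vertex}.
\end{proof}

\section{The Case $\kappa'(G)>\ell$}

A vertex cut with at least $\ell$ vertices is visible in a card, but a large
edge cut is not, and it may have too many endpoints to anchor. However, all
degrees are now large, so a small sample of vertices identifies the two sides.

\begin{definition}
Given an anchor $\alpha=(S,T,r)$ in a graph $J$, let $A_\alpha$ consist of $S$
and the free vertices having more neighbors in $S$ than in $T$. Let
$B_\alpha=V(J)-A_\alpha$, and let $c(J,\alpha)$ be the number of edges joining
$A_\alpha$ and $B_\alpha$.
\end{definition}

Deleting free vertices does not move any remaining vertex to the other side.
Also, if $T\ne\varnothing$, then both sides are nonempty, so
$c(J,\alpha)\ge\kappa'(J)$.

\begin{lemma}\label{sample}
If $n$ is sufficiently large and $G$ is an $n$-vertex graph with
$\kappa'(G)>10^{-6}n$, then for some $q$ with $q\le3\cdot10^8\ln n$ there is a
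$q$-anchor $\alpha=(S,T,r)$ such that $T\ne\varnothing$ and
$c(G,\alpha)=\kappa'(G)$.
\end{lemma}
\begin{proof}
Let $\lambda=\kappa'(G)$, and let $[A,B]$ be a minimum edge cut. Call a vertex
{\it heavy} if it meets at least $\lambda/4$ edges of the cut. At most eight
vertices are heavy. Since all degrees are at least $\lambda$, every other vertex
has more than $3\lambda/4$ neighbors on its own side and fewer than $\lambda/4$
on the other.

Put each vertex in a set $Z$ independently with probability $100\ln n/\lambda$.
By Chernoff's bounds, a non-heavy vertex has at least $55\ln n$ neighbors in $Z$
on its own side and at most $45\ln n$ on the other side, except with probability
at most $2n^{-2}$. By Markov's inequality, $|Z|\le2\cdot10^8\ln n$ with
probability at least $1/2$. Fix $Z$ with all these properties, and add the heavy
vertices to it.

Let $S=Z\cap A$ and $T=Z\cap B$. Both are nonempty, since each vertex is heavy
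or has a neighbor in $Z$ on its own side. Choose $r\in S$. Since $10\ln n>8$,
each free vertex has more anchored neighbors on its own side than on the other.
Hence $A_\alpha=A$.
\end{proof}

Since the sides are fixed by the anchor, we can sum over the larger side
exactly.

\begin{lemma}\label{cutbound}
Fix $u\in(0,1]$. Let $f(J,\alpha)=u^{c(J,\alpha)}$ when $T\ne\varnothing$, and
let $f(J,\alpha)=0$ otherwise. If $J$ has $n$ vertices, then
$|P_{J,\alpha}(z)|\le3^{n/2}$ for all anchors $\alpha$ and all $z\in[-1,0]$.
\end{lemma}
\begin{proof}
We may assume $T\ne\varnothing$. Let $L$ be a smaller side among $A_\alpha$ and
$B_\alpha$, and fix the set $Y\cap L$. For $v\notin L$, let $d_v$ be the number
of neighbors of $v$ in $L-Y$. The sum over the choices of $Y-L$ factors: each
anchored vertex $v\notin L$ contributes $u^{d_v}$, and each free vertex
$v\notin L$ contributes $z+(1-z)u^{d_v}$. Every factor lies in $[-1,1]$. Summing
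absolute values over the choices of $Y\cap L$ now gives at most
$(|z|+|1-z|)^{|L|}$, which is at most $3^{n/2}$.
\end{proof}

To extract one coefficient from these estimates, we use a special case of the
two-constants theorem (see~\cite[Section~4.3]{Ran}). Estimates of this kind
for polynomials with bounded coefficients appear in~\cite{BEK}.

\begin{lemma}[\rm\cite{Ran}]\label{two}
There is a constant $\theta\in(0,1)$ with the following property. If a
polynomial $h$ satisfies $|h|\le M$ on the closed unit disk and $|h|\le\eta$ on
the interval $[0.95,1]$, where $\eta\le M$, then
$|h(0)|\le\eta^\theta M^{1-\theta}$.
\end{lemma}

Here $\theta$ is the harmonic measure of the slit $[0.95,1]$ in the slit disk,
as seen from $0$.

\begin{proof}[Proof of Theorem~\ref{edge}]
Suppose that $G$ and $H$ have the same $(n-\ell)$-deck and that
$\lambda=\kappa'(G)<\kappa'(H)$. Since the deck determines all decks of smaller
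cards, we may assume $\ell=\lfloor10^{-6}n\rfloor$. By Lemma~\ref{smalledge},
$\lambda\ge\ell+1>10^{-6}n$. Take $q$ from Lemma~\ref{sample}, so that
$N=\exp(O(\ln^2n))$. Summing over the $q$-anchors with $T\ne\varnothing$, let
$$
\Delta(u)=\sum_\alpha u^{c(G,\alpha)}-\sum_\beta u^{c(H,\beta)}.
$$
Every exponent in the first sum is at least $\lambda$, with equality for some
anchor. Every exponent in the second sum exceeds $\lambda$. Hence
$\Delta(u)=u^\lambda h(u)$ for a polynomial $h$ such that $h(0)\ge1$ and
$|h|\le2N$ on the closed unit disk.

For $u\in[0.95,1]$, apply Lemma~\ref{compare} to the test in
Lemma~\ref{cutbound}, with $a=0.9$ and $b=1$. Since $\ln(1.9/\sqrt3)>0.092$, for
large $n$ we obtain
$$
|\Delta(u)|\le2N\cdot3^{n/2}\cdot40^\ell\cdot1.9^{-(n-q-\ell)}\le e^{-0.09n}.
$$
Since $\lambda<n$, we have $u^\lambda\ge0.95^n\ge e^{-0.06n}$. Thus
$|h|\le e^{-0.03n}$ on $[0.95,1]$. Now Lemma~\ref{two} yields
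$$
1\le h(0)\le e^{-0.03\theta n}(2N)^{1-\theta},
$$
which fails when $n$ exceeds an absolute constant.
\end{proof}

\end{document}
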